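# Cops and Robber with one forbidden graph: sharp asymptotics for induced subgraphs and a power saving for subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joret, Kamiński and Theis determined the graphs $H$ whose exclusion, as an induced subgraph or as a subgraph, bounds the cop number. We sharpen both theorems. If $H$ is a disjoint union of paths with $h$ vertices, the largest cop number of a graph with no induced $H$ is $(1-o(1))h$. For the path $P_h$, this value was only known to lie between about $h/2$ and $h-2$. In contrast, graphs with no $P_h$ subgraph, or with no cycle of length at least $h$, have cop number $O(h^{23/24}\log^2h)$. The previous bounds were linear in $h$.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. We write $c(G)$ for the cop number of $G$, taking the maximum over components if $G$ is disconnected. Let $c_{\rm ind}(H)$ be the supremum of $c(G)$ over graphs with no induced copy of $H$. Let $c_{\rm sub}(H)$ be the supremum over graphs with no subgraph isomorphic to $H$.

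Joret, Kamiński and Theis [10] proved two characterizations:

- $c_{\rm ind}(H)<\infty$ if and only if $H$ is a *linear forest*, that is, a disjoint union of paths.
- $c_{\rm sub}(H)<\infty$ if and only if every component of $H$ is a tree with at most three leaves.

### Induced subgraphs

The best known general bounds for paths are
$$\lfloor (h-1)/2\rfloor\le c_{\rm ind}(P_h)\le h-2\qquad(h\ge3).$$
The upper bound is from [10], and Sivaraman [15] gave a shorter proof. The lower bound follows from the construction by Clow and Zaguia [7] of graphs whose cop number equals their independence number (see [6]).

Sivaraman conjectured the upper bound $h-3$ for $h\ge5$. This is known for $h=5$ [5] and open for $h\ge 6$ (see [9]). He also proved that $h-3$ cops suffice if there is no induced cycle of length at least $h$, where $h\ge4$ [16]. Clow and Meger [6] obtained $h/2+O(1)$ for $P_h$-free graphs that also exclude a certain subdivided claw.

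We determine the asymptotic value of $c_{\rm ind}(H)$ for every $H$ for which it is finite.

**Theorem 1.** For all sufficiently large $h$, every linear forest $H$ on $h$ vertices satisfies
$$\Big(1-\frac{4\log\log h}{\log h}\Big)h\ \le\ c_{\rm ind}(H)\ \le\ h-1 .$$
The lower bound is witnessed by a single connected graph that has no induced forest on $h$ vertices and no induced cycle of length at least $h$.

The lower bound is the new part. It closes the factor-two gap for paths, and shows that the bounds $h-2$ of [10] and $h-3$ of [16] are asymptotically optimal.

### Subgraphs

In [10] the cop number is bounded by about half the circumference. Clow and Meger [6] proved $c(G)\le\lceil 2\ell/3\rceil+3$ when the longest path has length $\ell$, and asked whether the cop number can be as large as $\ell^{1-o(1)}$. The excluded-minor bounds of Kenter, Meger and Turcotte [11] are also linear in this setting.

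Sublinear bounds were known for two larger parameters. Erde [8] proved $c(G)=O(n^{3/4}\log n)$ for $n$-vertex graphs; he reports that Geneson independently obtained essentially the same bound. Bose, Esperet, Hodor, Joret, Micek and Rambaud [4] proved $c(G)\le k/2^{(1-o(1))\sqrt{\log_2 k}}$ for graphs with vertex cover number $k$.

**Theorem 2.** There is an absolute constant $C$ such that the following hold for $h\ge3$.

(a) Every graph with no cycle of length at least $h$ has cop number at most $Ch^{23/24}\log^2h$.

(b) Let $H$ have $h$ vertices, $b$ of them of degree three, and let every component of $H$ be a tree with at most three leaves. Then
$$c_{\rm sub}(H)\le Ch^{23/24}\log^2h+5b.$$

Thus for connected $H$, the value $c_{\rm sub}(H)$ is either infinite or $O(h^{0.96})$. This answers the question of Clow and Meger negatively. A graph with vertex cover number $k$ has no cycle longer than $2k$, so (a) also improves the bound of [4] to $O(k^{0.96})$.

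The main tool is a guarding theorem. A team of cops *guards* a set $X$ in a connected graph if, from any starting position, it can ensure the following after finitely many rounds: whenever the robber ends a move in $X$, he is caught by the next cop move at the latest.

**Theorem 3.** Let $n\ge2$ and $D\ge1$ be integers. In any connected graph, a set of at most $n$ vertices, all within distance $D$ of one vertex, can be guarded by $O(D^3n^{4/5}\log^2n)$ cops.

The bound does not depend on the order or the degrees of the graph.

## 2. Proof of Theorem 1

### Upper bound

This is a routine consequence of the path case. We show $c_{\rm ind}(H)\le |H|-1$ by induction on the number of components, giving the empty graph cop number $0$. For a path, this is trivial if $|H|\le2$ and follows from [10, 15] otherwise.

Let $H$ be the disjoint union of $P_a$ and a nonempty linear forest $H'$. Let $G$ be connected with no induced $H$. If $G$ has no induced $P_a$, we are done. Otherwise, put $a$ cops on an induced $P_a$. This confines the robber to a component of the graph obtained by deleting the path and its neighbours. That component has no induced $H'$, so $|H'|-1$ further cops suffice.

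### Lower bound

Clow and Zaguia use random graphs covered by few cliques. An induced path can take two vertices from each clique, which loses a factor of two. We superimpose many clique covers, chosen by the Gilbert–Varshamov random coding argument, so that any two vertices share a clique in only a small fraction of the covers.

Put
$$L=\log h,\qquad \delta=\frac{3\log L}{L},\qquad d=\lceil(1-\delta)h\rceil-1,\qquad k=\lfloor(1-1/L)d\rfloor,\qquad A=\lceil2L\rceil .$$
For large $h$ we have $\delta<1$ and $d\ge h/2$, so $d^\delta\ge L^3/2>2A^2$. Fix such an $h$ and let $m\to\infty$.

Take $N=A^m$ vertices. Give each vertex a uniformly random word in $\{1,\dots,d\}^m$, and toss a fair coin for each pair of vertices, all independently. Join two vertices if their words agree in some coordinate or their coin shows heads. With probability tending to one, the resulting graph $G$ has the following three properties.

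**(i) $G$ is connected.** Indeed, it contains the random graph $G(N,1/2)$ as a spanning subgraph.

**(ii) The words of any two vertices agree in fewer than $\delta m$ coordinates.** The failure probability is at most
$$N^2\,2^m d^{-\delta m}=(2A^2/d^\delta)^m\to0.$$

**(iii) For every set $S$ of at most $k$ vertices and every $r\notin S$, some neighbour of $r$ lies outside $S$ and has no neighbour in $S$.** Condition on the words of $S\cup\{r\}$. Each other vertex is suitable, independently, with probability at least
$$(1-k/d)^m2^{-k-1}\ge L^{-m}2^{-k-1}.$$
So the failure probability is at most
$$(N+1)^{k+1}\exp\big(-(N-k-1)L^{-m}2^{-k-1}\big).$$
This tends to zero, since $NL^{-m}\ge2^m$ and $\log N=O(m)$.

Fix a graph $G$ with these properties. By (iii), against $k$ cops the robber can start outside their closed neighbourhoods, and he can restore this condition after every cop move. Hence, for large $h$,
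$$c(G)\ge k+1\ge(1-\delta)h-1-h/L\ge\Big(1-\frac{4\log L}{L}\Big)h.$$

Now let $W$ be a set of $t\ge h$ vertices. In each coordinate at least $t-d$ pairs from $W$ agree, and each such pair is an edge. By (ii), each edge is counted in fewer than $\delta m$ coordinates. Since $d<(1-\delta)t$, we get
$$|E(G[W])|\ge (t-d)/\delta>t.$$
So $G[W]$ is neither a forest nor a cycle. ∎

## 3. Proof of Theorem 3

We borrow three ideas:

- playing against a random robber walk by means of conditional forecasts, from Erde [8];
- combining randomly placed cops with Hall's theorem, from Lu–Peng [13] and Scott–Sudakov [14];
- rotating squads of cops, from [4].

Erde's argument ends with a count of all robber walks. Here their number is not bounded in terms of $n$ and $D$. We instead compress the forecasts by sampling, and use a fixed-point theorem to find one distribution that handles every walk.

### 3.1 Reduction to followers

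Let $X\neq\emptyset$ be the set to be guarded, with all its vertices within distance $D$ of a vertex $z$. Walks are allowed to pause. Let $\Gamma$ be the finite set of walks $\gamma=(\gamma_0,\dots,\gamma_D)$ with $\gamma_D\in X$. A *$j$-prefix* is an initial segment $(\gamma_0,\dots,\gamma_j)$ of a member of $\Gamma$. For a $j$-prefix $v$ with $j\ge1$, let $v^-$ be its initial $(j-1)$-prefix. We call $v$ a *child* of $v^-$.

A *follower* is a rule assigning to each $\gamma\in\Gamma$ a walk $(c_0,\dots,c_D)$, where $c_0$ is fixed and $c_j$ depends only on $\gamma_0,\dots,\gamma_j$. It *meets* $\gamma$ if $c_D=\gamma_D$.

**Proposition 4.** There is a set of $O(D^2n^{4/5}\log^2n)$ followers such that every $\gamma\in\Gamma$ is met by one of them.

*Proof of Theorem 3 from Proposition 4.* A *squad* has one cop for each follower, based at that follower's initial vertex. Bring $2D$ squads to their bases, and let $r_0,r_1,\dots$ be the robber's subsequent positions.

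Squad $i$ is responsible for the times $t\equiv i\pmod{2D}$. For $j=1,\dots,D$, it answers the move to $r_{t+j}$ by making step $j$ of the followers on the input $(r_t,\dots,r_{t+j})$. It pauses if this input is not a prefix. If $r_{t+D}\in X$, one of its cops catches the robber at step $D$. Otherwise the squad retraces its steps in the next $D$ moves. So $X$ is guarded from time $D$ on. ∎

We now prove Proposition 4. If $D>n^{1/5}$, one stationary follower for each vertex of $X$ suffices. Otherwise put
$$K=\frac{n^{1/5}}D\ge1,\qquad\theta=\frac Kn,\qquad p=\frac1{64\sqrt{nK}},\qquad s=\lceil64^2D^2K\rceil,\qquad\eta=\frac1{128D}.$$

### 3.2 Good walks

Let $\pi$ be a probability distribution on $\Gamma$ with full support. Draw $\gamma$ from $\pi$ and let $x=\gamma_D$. Then draw $\gamma'$ from $\pi$ conditioned on ending at $x$, independently of $\gamma$ given $x$. The joint law is symmetric in $\gamma$ and $\gamma'$. Let $U_j$ and $V_j$ be the $j$-prefixes of $\gamma$ and $\gamma'$.

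For $y\in X$, an $i$-prefix $u$ and a $j$-prefix $v$, write
$$\pi(y)=\Pr(x=y),\qquad \pi(u)=\Pr(U_i=u),\qquad\pi(u|y)=\Pr(U_i=u\mid x=y),$$
$$\rho_u(y)=\Pr(x=y\mid U_i=u),\qquad J(u,v)=\Pr(U_i=u,V_j=v)=\sum_y\pi(y)\pi(u|y)\pi(v|y).$$
For a $j$-prefix $u$, put
$$\sigma(u,y)=\sum_{v}\pi(v)\Pr(x=y\mid U_j=u,V_j=v),$$
where the sum is over the $j$-prefixes $v$ with $J(u,v)>0$.

Any distribution $\lambda$ on $X$ gives a random rule for extending prefixes:
$$W_\lambda(v)=\sum_y\lambda(y)\pi(v|y),\qquad q_\lambda(v)=\frac{W_\lambda(v)}{W_\lambda(v^-)}.$$
If $W_\lambda(v^-)=0$, let $q_\lambda$ be uniform on the children of $v^-$. In either case $q_\lambda$ sums to one over the children of $v^-$, and $W_\lambda(v)=W_\lambda(v^-)q_\lambda(v)$.

For $\lambda=\rho_u$ we write $W_u$ and $q_u$. Then $W_u(v)=J(u,v)/\pi(u)$, so $q_u(v)=J(u,v)/J(u,v^-)$ whenever the denominator is positive. Define
$$\Lambda=\Lambda(\gamma,\gamma')=\frac{\pi(V_0)\prod_{j=1}^Dq_{U_j}(V_j)}{\pi(\gamma'|x)}.$$

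Next we measure the error made by using $\lambda$ in place of $\rho_u$. For a $j$-prefix $u$ with $j\ge1$ and $\rho_u(y)>0$, let
$$\varepsilon(u,\lambda,y)=\sum_{v}\pi(v|y)\Big(1-\frac{q_\lambda(v)}{q_u(v)}\Big)_+\in[0,1].$$
The sum is over the $j$-prefixes with $\pi(v|y)>0$, all of which have $q_u(v)>0$. Put $\varepsilon(u,\lambda,y)=0$ if $\rho_u(y)=0$.

A *sketch* is the empirical distribution of a sequence of $s$ elements of $X$. There are at most $n^s$ sketches. Let $\bar\varepsilon(u,y)$ be the mean of $\varepsilon(u,\lambda,y)$ when $\lambda$ is the sketch of $s$ independent samples from $\rho_u$.

Call $\gamma$ *$\pi$-good* if at least one of the following holds:

- **(A)** $\rho_{U_0}(x)\ge\theta$.
- **(B)** $\sigma(U_j,x)\ge\theta$ for some $1\le j\le D$.
- **(C)** $\Pr(\Lambda\ge p\mid\gamma)-2\sum_{j=1}^D\bar\varepsilon(U_j,x)\ge1/8$.

### 3.3 Good walks can be met

**Lemma 5.** For every $\pi$ with full support, some set of $O(D^2n^{4/5}\log^2n)$ followers meets all $\pi$-good walks.

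*Proof.* **Condition (A).** At most $1/\theta$ vertices $y$ have $\rho_{U_0}(y)\ge\theta$. Start $\lfloor1/\theta\rfloor$ followers at $z$ and send one to each such vertex.

**Condition (B).** Fix $j$. For $Z\subseteq X$, let $R(Z)$ be the set of $j$-prefixes $v$ with $\pi(v|y)>0$ for some $y\in Z$. Sample $\lceil24\theta^{-1}\log n\rceil$ independent $j$-prefixes from $\pi$.

If $Z\ne\emptyset$ and $\pi(R(Z))\ge\theta|Z|$, then by Chernoff's bound the probability that fewer than $|Z|$ samples lie in $R(Z)$ is at most $n^{-3|Z|}$. These probabilities sum to less than one. Fix a sample for which no such $Z$ fails.

For a $j$-prefix $u$, let $Z_u=\{y:\sigma(u,y)\ge\theta\}$. Every $Z\subseteq Z_u$ satisfies
$$\pi(R(Z))\ge\sum_{y\in Z}\sigma(u,y)\ge\theta|Z|.$$
By Hall's theorem, the vertices $y\in Z_u$ can be matched to distinct samples $v$ with $\pi(v|y)>0$.

Start a follower at the last vertex of each sample. It waits for $j$ steps. If it is matched to a vertex of $Z_{U_j}$, it walks there in the remaining $D-j$ steps. Over all $j$, this uses $O(D\theta^{-1}\log n)=O(D^2n^{4/5}\log n)$ followers.

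**Condition (C).** Let $g=\lceil16\log n\rceil$. We choose sketches $\lambda_{u,1},\dots,\lambda_{u,g}$ for each $j$-prefix $u$ with $j\ge1$, in order of increasing $j$. Writing $u_l$ for the initial $l$-prefix of $u$, we maintain
$$\Phi(u):=\sum_{y\in X}\exp\Big(\sum_{l=1}^j\sum_{i=1}^g\big(\varepsilon(u_l,\lambda_{u_l,i},y)-2\bar\varepsilon(u_l,y)\big)\Big)\le n.$$
This holds for $j=0$. A random variable $\xi\in[0,1]$ satisfies $\mathbb Ee^\xi\le1+2\mathbb E\xi\le e^{2\mathbb E\xi}$. So independent random sketches from $\rho_u$ give $\mathbb E\Phi(u)\le\Phi(u^-)$, and a suitable choice exists.

Let $\gamma$ satisfy (C). Consider the term $y=x$ of $\Phi(\gamma)$ and average over $i$. This gives an index $i$ for which the sketches $\lambda_j=\lambda_{U_j,i}$ satisfy
$$\sum_j\varepsilon(U_j,\lambda_j,x)\le2\sum_j\bar\varepsilon(U_j,x)+\frac1{16}.\tag{1}$$

A *seed* consists of the following independent random choices: a $0$-prefix drawn from $\pi$, and, for each sketch $\lambda$ and each $j$-prefix with $j<D$, a child of that prefix drawn from $q_\lambda$. A seed and a sequence of $D$ sketches determine a walk in $\Gamma$, by using the $j$th sketch at step $j$.

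For the sequence in (1), this walk equals a given $\gamma'$ with probability $\pi(V_0)\prod_jq_{\lambda_j}(V_j)$. So it ends at $x$ with probability
$$\mathbb E\Big[\Lambda\prod_j\frac{q_{\lambda_j}(V_j)}{q_{U_j}(V_j)}\ \Big|\ \gamma\Big]\ \ge\ p\Big(\Pr(\Lambda\ge p\mid\gamma)-\sum_j\varepsilon(U_j,\lambda_j,x)\Big)\ \ge\ \frac p{16}.$$
The first inequality uses $\prod a_j\ge1-\sum(1-a_j)_+$ for $a_j\ge0$. The second uses (1) and (C).

There are at most $n^{sD+1}$ pairs consisting of a sequence of $D$ sketches and an endpoint. Consider those pairs for which a random seed reaches the endpoint with probability at least $p/16$. By a union bound, some list of $O(p^{-1}sD\log n)$ seeds contains a successful seed for each of them.

For every listed seed and every $i\le g$, take the follower that runs this seed with the sketches $\lambda_{U_1,i},\dots,\lambda_{U_D,i}$. Its start is fixed and its $j$th position depends only on $U_j$, as required. These followers meet every walk satisfying (C). Their number is
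$$O(p^{-1}sD\log^2n)=O(n^{1/2}K^{3/2}D^3\log^2n)=O(D^{3/2}n^{4/5}\log^2n).\qquad∎$$

### 3.4 Good walks are not rare

**Lemma 6.** For every $\pi$ with full support, $\Pr(\gamma\text{ is }\pi\text{-good})\ge\eta$.

*Proof.* We may assume that (A) and (B) each have probability less than $\eta$. We estimate the two terms in (C).

**Step 1: $\Pr(\Lambda\ge p)\ge1/4$.** Write $J_{i,j}=J(U_i,V_j)$ and $\Lambda'=\Lambda(\gamma',\gamma)$. Put
$$Q(\gamma,\gamma')=J_{0,0}\prod_{j=1}^D\frac{J_{j,j-1}}{J_{j-1,j-1}}\cdot\frac{J_{j-1,j}}{J_{j-1,j-1}}.$$
This is the probability of producing $(\gamma,\gamma')$ in a process that extends the two prefixes independently at each step and stops if their $J$-value becomes zero. So $Q$ sums to at most one over pairs with a common endpoint.

Telescoping and using $J_{D,D}=\pi(x)\pi(\gamma|x)\pi(\gamma'|x)$, we obtain
$$\Lambda\Lambda'=\frac{\pi(U_0)\pi(V_0)}{\pi(\gamma|x)\pi(\gamma'|x)}\cdot\frac{J_{D,D}^2}{J_{0,0}\,Q}=\pi(x)\cdot\frac{J_{D,D}}Q\cdot\frac{\pi(U_0)\pi(V_0)}{J_{0,0}}.\tag{2}$$
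Define
$$\xi_1=\frac Q{J_{D,D}},\qquad\xi_2=\frac1{n\pi(x)},\qquad\xi_3=\frac{J_{0,0}\,\rho_{V_0}(x)}{\pi(x)\pi(U_0|x)\pi(V_0|x)}=\frac{J_{0,0}\,\pi(x)}{\pi(U_0)\pi(V_0)\rho_{U_0}(x)}.$$
Each has mean at most one. For $\xi_3$, this holds because the first denominator is the probability of the triple $(x,U_0,V_0)$, while $\sum_{u,v,y}J(u,v)\rho_v(y)=1$ over $0$-prefixes $u,v$. Now (2) reads
$$\Lambda\Lambda'=\frac1{n^2\,\xi_1\xi_2^2\xi_3\,\rho_{U_0}(x)}.$$
By Markov's inequality, with probability at least $1-3/8-\eta\ge1/2$ we have $\xi_1,\xi_2,\xi_3\le8$ and $\rho_{U_0}(x)<\theta$. In that case $\Lambda\Lambda'\ge p^2$, so $\Lambda\ge p$ or $\Lambda'\ge p$. The two variables have the same law, which proves Step 1.

**Step 2: $\mathbb E\,\bar\varepsilon(U_j,x)\le\sqrt{K/s}+2\eta$ for each $j\ge1$.** Below, $u$ and $v$ range over $j$-prefixes. For any $\lambda$,
$$\sum_y\rho_u(y)\varepsilon(u,\lambda,y)=\sum_v\big(W_u(v)-W_u(v^-)q_\lambda(v)\big)_+\le\sum_v|W_u(v)-W_\lambda(v)|.\tag{3}$$
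To see the inequality, write the bracket as
$$\big(W_u(v)-W_\lambda(v)\big)+\big(W_\lambda(v^-)-W_u(v^-)\big)q_\lambda(v).$$
The positive parts of the second summands total at most $\sum_v(W_\lambda(v)-W_u(v))_+$, because $W_\lambda$ and $W_u$ are additive over children.

Split $\pi(v|y)=f_v(y)+f'_v(y)$, where $f_v(y)=\pi(v|y)$ if $\sigma(v,y)<\theta$ and $f_v(y)=0$ otherwise. Put $B_{uv}=\sum_y\rho_u(y)f_v(y)^2$, which vanishes if $J(u,v)=0$.

For a random sketch $\lambda$ from $\rho_u$, the number $W_\lambda(v)$ is an average of $s$ independent terms with mean $W_u(v)$. Bound the deviation of the $f_v$ part by its standard deviation, and that of the $f'_v$ part by twice its mean. This gives
$$\mathbb E_\lambda|W_u(v)-W_\lambda(v)|\le\sqrt{B_{uv}/s}+2\sum_y\rho_u(y)f'_v(y).$$

Multiply by $\pi(u)$ and sum over $u$ and $v$. The second terms contribute $2\Pr(\sigma(V_j,x)\ge\theta)\le2\eta$. By Cauchy–Schwarz with weights $J(u,v)$, the first terms contribute at most $\sqrt{S/s}$, where
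$$S=\sum_{u,v:\,J(u,v)>0}\frac{\pi(u)^2B_{uv}}{J(u,v)}.$$
We have $\pi(u)\rho_u(y)\pi(v|y)/J(u,v)=\Pr(x=y\mid U_j=u,V_j=v)$, which is symmetric in $u$ and $v$. Therefore
$$S=\sum_{v,y}f_v(y)\,\sigma(v,y)\le\theta\sum_{y}\sum_v\pi(v|y)\le\theta n=K.$$
Together with (3), this proves Step 2.

By the two steps, the left side of (C) has mean at least
$$\frac14-2D\big(\sqrt{K/s}+2\eta\big)\ge\frac3{16}.$$
It never exceeds one, so it is at least $1/8$ with probability at least $1/16\ge\eta$. ∎

### 3.5 One distribution makes every walk good

We use the Knaster–Kuratowski–Mazurkiewicz lemma [12] in the following form. Let $\Delta$ be the simplex of distributions on a finite set $\Gamma$, and let $C_\gamma\subseteq\Delta$ be closed for each $\gamma\in\Gamma$. If every $\mu\in\Delta$ belongs to $C_\gamma$ for some $\gamma$ in the support of $\mu$, then the sets $C_\gamma$ have a common point.

For $\mu\in\Delta$, let $\pi_\mu=(1-\eta/2)\mu+(\eta/2)\nu$, where $\nu$ is uniform on $\Gamma$. Let
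$$C_\gamma=\{\mu:\gamma\text{ is }\pi_\mu\text{-good}\}.$$

These sets are closed. Among distributions $\pi$ with full support, whether a probability in Section 3.2 vanishes does not depend on $\pi$. Hence $\rho_u(y)$, $\sigma(u,y)$, $\bar\varepsilon(u,y)$ and $\Lambda(\gamma,\gamma')$ are continuous in $\pi$. It follows that $\Pr(\Lambda\ge p\mid\gamma)$ is upper semicontinuous. So each of (A), (B) and (C) is a closed condition.

The walks outside the support of $\mu$ have total $\pi_\mu$-probability at most $\eta/2$. By Lemma 6, some walk in the support of $\mu$ is therefore $\pi_\mu$-good. The Knaster–Kuratowski–Mazurkiewicz lemma now gives a $\mu$ for which every walk is $\pi_\mu$-good. Applying Lemma 5 to $\pi_\mu$ proves Proposition 4, and hence Theorem 3. ∎

## 4. Proof of Theorem 2

We use three known results.

1. One cop can guard a *geodesic*, that is, a shortest path between two vertices (Aigner and Fromme [1]).
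2. A graph with no cycle of length at least $h$, where $h\ge3$, has treewidth less than $h$ (Birmelé [3]).
3. A graph excluding an $h$-vertex forest as a minor has pathwidth, and so treewidth, less than $h$ (Bienstock, Robertson, Seymour and Thomas [2]).

The graph $H$ in (b) has maximum degree at most three. So a graph with an $H$ minor contains a subdivision of $H$. Subdividing this $H$ only lengthens paths and legs, so the subdivision contains $H$ itself. In both parts we may therefore assume that $G$ is connected and has treewidth less than $h$.

Put $D=\lceil h^{1/24}\rceil$. By Theorem 3 there is an integer
$$M=O\big(D^3(hD)^{4/5}\log^2h\big)=O(h^{23/24}\log^2h)$$
such that $M$ cops can guard any set of at most $2hD$ vertices in a ball of radius $D$ of any connected graph.

**Lemma 7.** Let $F$ be connected with treewidth less than $h$, and let $a\in V(F)$. From any position in $F$, $2M+1$ cops can either catch the robber or reach the following situation. One cop guards a geodesic $Q$ that starts at $a$ and has more than $D$ vertices, and the last vertex of $Q$ has a neighbour in the robber's component of $F-V(Q)$.

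*Proof.* We use one scout and two teams of $M$ cops, and stop as soon as either outcome occurs.

We first show how to *fence off* a vertex $w$. The scout guards a geodesic from $a$ to $w$. Let $Y$ be the robber's component after deleting this geodesic. Let $Q$ be the initial segment of the geodesic that ends at its last vertex with a neighbour in $Y$. Then $Y$ is also a component of $F-V(Q)$, and $w\notin Y$.

If $Q$ has more than $D$ vertices, we are done. Otherwise $S_w=V(Q)$ has at most $D$ vertices, all within distance $D$ of $a$. As long as $S_w$ stays guarded, the robber cannot visit $w$ without being caught.

In this way the cops can keep up to $2h$ vertices fenced off, adding or dropping vertices at will. One team guards the union of their sets $S_w$. To add a vertex, the scout acts as above and the second team establishes a guard on the new union. Only then are the scout and the first team released.

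Take a rooted tree-decomposition of $F$ with bags of size at most $h$, and fence off the root bag. Suppose that the bag $B$ of a node $t$ is fenced off, and the robber's vertex occurs only in bags strictly below $t$. He is then confined to vertices that occur only in the subtree of one child $t'$ of $t$. Fence off the bag $B'$ of $t'$, and then drop $B\setminus B'$. The same situation now holds at $t'$. It cannot hold at a leaf, so one of the two outcomes occurs. ∎

An *$\ell$-tadpole* is a cycle of length more than $2\ell$ together with a path of length $\ell$ that meets the cycle exactly in one of the path's ends. It contains every tree with at most three leaves and at most $\ell$ vertices.

**Lemma 8.** Let $G$ be connected with treewidth less than $h$, and let $r\ge1$. Then $2M+3r+2$ cops can either catch the robber, or use $3r+2$ of their number to confine him to a connected induced subgraph $G'$ such that $G-V(G')$ contains an $rD$-tadpole.

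*Proof.* We maintain a path $P$, the robber's component $F$ of $G-V(P)$, and a vertex $a\in V(F)$ adjacent to the last vertex of $P$. Initially $P$ is empty, $F=G$, and $a$ is arbitrary.

The path $P$ is a concatenation of *pieces*, each with more than $D$ vertices. Each piece is a geodesic in the robber's component at the time it was added. A piece is *active* if it has a neighbour in $F$. Each active piece is guarded by one cop, who plays in that earlier component. The earlier component is an induced subgraph containing both $F$ and the piece. Hence the robber is caught if he leaves $F$.

While at most $3r$ pieces are active, bring $2M+1$ free cops into $F$ and apply Lemma 7. If the robber survives, append $Q$ to $P$, update $F$ and $a$, and release the cops of inactive pieces. Each such step shrinks $F$ and increases the number of active pieces by at most one. So eventually the robber is caught or exactly $3r+1$ pieces are active.

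In the latter case, choose a vertex $w$ of the $(r+1)$st active piece that has a neighbour $w'$ in $F$. Let one more cop guard a geodesic $R$ of $F$ from $a$ to $w'$. The part of $P$ from $w$ onwards forms a cycle with $R$. This cycle contains $2r$ whole pieces, so its length exceeds $2rD$. The part of $P$ before $w$ contains $r$ whole pieces and supplies the path of the tadpole. Take $G'$ to be the robber's component of $F-V(R)$. ∎

*Proof of Theorem 2.* For (a), apply Lemma 8 with $r=\lceil h/D\rceil$. The graph contains no $rD$-tadpole, so
$$c(G)\le2M+3h/D+5=O(h^{23/24}\log^2h).$$

For (b), join the path components of $H$, if any, into a single path. This gives a spanning supergraph of $H$ with components $T_1,\dots,T_k$, where $k\le b+1$ and each $T_i$ is a tree with at most three leaves.

Apply Lemma 8 successively with $r_i=\lceil|T_i|/D\rceil$ for $i=1,\dots,k$. Each application takes place in the subgraph to which the robber was last confined. Application $i$ ties up $3r_i+2$ cops, and the other $2M$ are reused. If the robber survived all $k$ applications, $G$ would contain disjoint copies of $T_1,\dots,T_k$, and hence a copy of $H$. Therefore
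$$c(G)\le2M+\sum_{i=1}^k(3r_i+2)\le2M+\frac{3h}D+5(b+1)\le Ch^{23/24}\log^2h+5b.\qquad∎$$

## 5. What remains open

Theorem 1 determines the leading term of $c_{\rm ind}(P_h)$, but it does not decide Sivaraman's conjecture that $c_{\rm ind}(P_h)\le h-3$.

We have not optimized the exponent in Theorem 2. It cannot go below $1/2$, since there are incidence graphs of projective planes with fewer than $h$ vertices and cop number $\Omega(\sqrt h)$. We do not know whether the term $5b$ can be removed.

## References

1. M. Aigner, M. Fromme, A game of cops and robbers, *Discrete Appl. Math.* 8 (1984).
2. D. Bienstock, N. Robertson, P. Seymour, R. Thomas, Quickly excluding a forest, *J. Combin. Theory Ser. B* 52 (1991).
3. E. Birmelé, Tree-width and circumference of graphs, *J. Graph Theory* 43 (2003).
4. P. Bose, L. Esperet, J. Hodor, G. Joret, P. Micek, C. Rambaud, Cops and robber in graphs with bounded vertex cover number, arXiv:2602.07435.
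5. M. Chudnovsky, S. Norin, P. Seymour, J. Turcotte, Cops and robbers on $P_5$-free graphs, arXiv:2301.13175.
6. A. Clow, E. Meger, Cops and robbers on graphs with path constraints, arXiv:2509.10941.
7. A. Clow, I. Zaguia, Cops and robbers, clique covers, and induced cycles, arXiv:2507.14321.
8. J. Erde, A proof of the weak Meyniel conjecture, arXiv:2611.36721.
9. U. K. Gupta, D. Pradhan, R. R. Swain, Cop number of $P_k$-free graphs without a claw or a fork, arXiv:2610.20129.
10. G. Joret, M. Kamiński, D. O. Theis, The Cops and Robber game on graphs with forbidden (induced) subgraphs, arXiv:0804.4145.
11. F. Kenter, E. Meger, J. Turcotte, Improved bounds on the cop number when forbidding a minor, *J. Graph Theory* (2025).
12. B. Knaster, C. Kuratowski, S. Mazurkiewicz, Ein Beweis des Fixpunktsatzes für $n$-dimensionale Simplexe, *Fund. Math.* 14 (1929).
13. L. Lu, X. Peng, On Meyniel's conjecture of the cop number, *J. Graph Theory* 71 (2012).
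14. A. Scott, B. Sudakov, A bound for the cops and robbers problem, *SIAM J. Discrete Math.* 25 (2011).
15. V. Sivaraman, An application of the Gyárfás path argument, *Discrete Math.* 342 (2019).
16. V. Sivaraman, Cop number of graphs without long holes, arXiv:2001.00477.
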